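\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremstar}{Theorem}
\renewcommand{\thetheoremstar}{\Alph{theoremstar}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\bbD}{\mathbf{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\scrT}{\mathscr{T}}
\newcommand{\gothm}{\mathfrak{m}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dif}{\mathrm{dif}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\Ga}{\Gamma}
\newcommand{\vep}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\ov}[1]{\overline{#1}}
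\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\img}{img}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{A short proof of the constancy of parity\\ in finite-slope families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a new proof of the theorem of Pottharst and Xiao that, in an
irreducible rigid analytic family of symplectic self-dual Galois
representations, the parity conjecture holds either at all pure
Panchishkin points or at none.  The variation of Selmer ranks is
reduced, by an explicit formula on cochains, to the evenness of the
rank of an alternating matrix.  The local signs, at $p$ and away from
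$p$, are read off from a single quadratic space.  Purity is needed only
to exclude a pole of the local $L$-factors at the central point.
\end{abstract}
\tableofcontents

\section{Introduction}

The parity conjecture predicts that $\vep(V)=(-1)^{h^1_f(F,V)}$ for a
pure symplectic self-dual $p$-adic Galois representation $V$ over a
number field $F$.  Here $\vep(V)$ is the global sign and $h^1_f(F,V)$
is the dimension of the Bloch--Kato Selmer group.  Nekov\'a\v{r}
\cite{N3} showed that this prediction can be transported along
one-parameter ordinary families.  Pottharst and Xiao \cite{PX} extended
his result to finite-slope families over any irreducible rigid space,
and Johansson and Newton \cite{JN} later applied their theorem to
Hilbert modular forms of higher weight.  The aim of this paper is to
prove the theorem of Pottharst and Xiao more simply.

Let $p$ be any prime.  Let $S$ be a finite set of places of $F$ that
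includes the archimedean places and the set $S_p$ of places above $p$,
and let $S_f$ be its set of finite places.  Denote by $G_{F,S}$ the
Galois group of the maximal extension of $F$ unramified outside $S$,
and by $G_v$ the absolute Galois group of $F_v$.  We prove the theorem
in its strongest form, \cite[Theorem~3.7.1]{PX}, in which the pairing
is allowed to degenerate.

\begin{theoremstar}[Pottharst--Xiao]\label{T:A}
Let $X$ be a reduced irreducible rigid space over $\Qp$.  Let $\scrT$
be a vector bundle of rank $2g>0$ on $X$, with a continuous linear
action of $G_{F,S}$ and an equivariant skew-symmetric map
$j\colon\scrT\to\scrT^*(1)$ that is generically an isomorphism.  For
each $v\in S_p$ let
\[
0\to\scrD_v^+\to\scrD_v=\bbD_\rig(\scrT|_{G_v})\to\scrD_v^-\to0
\]
be an exact sequence of families of $(\vphi,\Ga)$-modules, with
$\scrD_v^+$ isotropic of rank $g$.  Let $X_\alg$ consist of the points
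$P\in X$, with fiber $V=\scrT\otimes\kappa(P)$, such that:
\begin{itemize}
\item[(0)] for some $u\in\Frac(\calO_{X,P}^\wedge)^\times$, the map
  $uj$ is an isomorphism of completed stalks;
\item[(1)] for $v\in S_p$, the fiber at $P$ of the sequence above is
  Panchishkin;
\item[(2)] $WD(V|_{G_v})$ is pure at each finite $v$ where $\scrT$ is
  ramified.
\end{itemize}
Then for all $P\in X_\alg$ one has
\[
\vep(V)\,(-1)^{h^1_f(F,V)}=\tilde\vep(\scrT)\,(-1)^{\tilde h^1_f(F,\scrT)},
\]
where $\tilde h^1_f(F,\scrT)$ and $\tilde\vep(\scrT)$ are the generic
invariants defined in \S\S\ref{S:selmer}--\ref{S:signs}.  In particular
the parity conjecture holds at every point of $X_\alg$ or at none.
\end{theoremstar}

We keep the outline of \cite{N3,PX}: the Selmer rank and the sign are
corrected by the same local term, and each corrected quantity is
compared with its generic value.  What changes is the proof of both
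comparisons.

For Selmer ranks, \cite{PX} resolves the singularities of $X$, descends
along a flag of subspaces, and at each step uses the generalized
Cassels--Tate pairing of \cite[Chapter~10]{NSC}.  We work directly over
the local ring at $P$, where the local Galois cohomology is one free
quadratic module.  A single formula, \eqref{E:h}, applied once to global
cochains and once to the local conditions, shows that the Selmer complex
is given by an alternating matrix.  The only duality theorems required
are local duality and Poitou--Tate duality, both over the field
$\kappa(P)$.

For signs, \cite{PX} uses the classification of symplectic
Weil--Deligne representations at $p$, and away from $p$ it flattens the
monodromy by blowing up and lifts the decomposition by weights.  We use
instead the generalized fixed space of the Weil group, with the
symmetric form $\langle Nx,y\rangle$.  At $p$ we reduce it along an
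isotropic subspace, and away from $p$ we lift it by Hensel's lemma.
This also allows us to weaken condition (2); see Theorem~\ref{T:main}.

Several of the ideas have a history.  The form $\langle Nx,y\rangle$
already appears in \cite[\S3.1]{PX}, on the space called $Z$ in
Proposition~\ref{P:at p}, where it serves to reduce to semisimple
Frobenius by way of \cite[Lemma~2.2.2]{N3}.  Proving the invariance of a
parity by exhibiting an alternating matrix is the method of Kempf
\cite{Ke}, following Mumford's work on theta characteristics \cite{Mu}.
Selmer groups are studied through Lagrangian subspaces in
\cite{MR2,PR}, and skew-Hermitian matrices are extracted from
Nekov\'a\v{r}'s duality for ordinary Selmer complexes in \cite{MR1,P0}.
Benois \cite{Ben} has constructed cup products on finite-slope Selmer
complexes; formula \eqref{E:h} lets us do without that construction.
Two recent papers compare the parity conjecture for congruent
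representations: \cite{BKNO} in rank two, with $p$ odd and totally split,
and \cite{GJS} for Panchishkin Galois representations over $\QQ$ whose
$\mu$-invariant vanishes.  Neither contains Theorem~\ref{T:A}, and we
know of no earlier proof of it other than that of \cite{PX}.

The paper is arranged as follows.  In \S\ref{S:review} we state the
foundational results that we quote, and deduce what we need about
Panchishkin modules.  In \S\ref{S:parity} we prove Theorem~\ref{T:A},
treating the local questions first.  No result of \cite{PX} is used.

\section{Background on $(\vphi,\Ga)$-modules}\label{S:review}

The material of this section is known.  We list the results on
cohomology first, then those from $p$-adic Hodge theory, and then turn
to the Panchishkin condition.

\subsection{Notation and cohomology}

Throughout, $L$ is a finite extension of $\Qp$, $A$ is an affinoid
$\Qp$-algebra, and $h^i=\dim H^i$.  An object is \emph{symplectic} if it
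carries a perfect, equivariant, skew-symmetric pairing
$\langle\cdot,\cdot\rangle$ into the Tate twist of the unit object.  For
a symmetric or skew-symmetric pairing, \emph{Lagrangian} means equal to
its own orthogonal complement.  The fiber of a chain map $r\colon U\to
B$ is
\[
\Fib(r)^i=U^i\oplus B^{i-1},\qquad d(a,b)=(da,ra-db).
\]

We write $C^\bullet(G,T)$ for continuous inhomogeneous cochains.  For
$K/\Qp$ finite and $D$ a $(\vphi,\Ga)$-module over the Robba ring
$\calR_A$ of $K$, we write $C^\bullet(D)$ for the Herr complex
\cite[\S2.3]{KPX}.  It lies in degrees $0,1,2$ and is exact in $D$.  Both
kinds of complexes have cup products, which are functorial on cochains
and graded commutative on cohomology.  We quote the following.

\begin{itemize}
\item[(C1)] Let $G$ be $G_{F,S}$ or $G_v$, acting continuously on a
  finite projective $A$-module $T$.  Then $C^\bullet(G,T)$ is a perfect
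  complex, and commutes with derived base change along maps of affinoid
  algebras \cite[\S1]{P}.  (If $p=2$ and $F$ has a real place, pass to
  $F(\sqrt{-1})$ and take a direct summand.)  The same holds for
  $C^\bullet(D)$ \cite[\S4.4]{KPX}.
\item[(C2)] In the derived category there is a natural isomorphism
  $C^\bullet(G_K,T)\cong C^\bullet(\bbD_\rig(T))$, compatible with base
  change and cup products.  On $H^1$ it is given by applying
  $\bbD_\rig$ to extensions \cite[Theorem~2.8]{P}.
\item[(C3)] Over $L$, the cup product $H^i(D)\times H^{2-i}(D^*(1))\to
  H^2(\calR_L(1))\cong L$ is perfect \cite{Liu}.  The same holds for
  representations $V$ of $G_v$ over $L$, and $h^1=h^0+h^2$ for these
  when $v\nmid p$ (Tate).
\item[(C4)] For a representation $V$ of $G_{F,S}$ over $L$, one has
  $H^i(G_{F,S},V)=0$ for $i>2$.  Let $H^*_c(V)$ be the cohomology of
  the fiber of $C^\bullet(G_{F,S},V)\to\bigoplus_{v\in
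  S_f}C^\bullet(G_v,V)$.  The sum of the local invariants on
  $\bigoplus_vH^2(G_v,L(1))$ descends to an isomorphism of its quotient
  $H^3_c(L(1))$ with $L$, and the cup product $H^2_c(V)\times
  H^1(G_{F,S},V^*(1))\to L$ is perfect (Poitou--Tate; see
  \cite[Chapter~5]{NSC}).
\item[(C5)] Up to a line bundle on $\Max(A)$, the top exterior power of
  $D$ is the rank one object attached to a unique continuous character
  $\delta_D\colon K^\times\to A^\times$ \cite[Theorem~6.2.14]{KPX}.
  This character commutes with base change.
\end{itemize}

Now let $K$ be a finite extension of $\QQ_\ell$, for any prime $\ell$,
with residue field of order $q$.  Let $W\supset I$ be its Weil and
inertia groups, $f\in W$ a geometric Frobenius, and $\nu\colon W/I\to\ZZ$
the isomorphism with $\nu(f)=1$.  A Weil--Deligne representation
$\Delta=(\rho,N)$ has $\rho(I)$ finite and
$\rho(w)N\rho(w)^{-1}=q^{-\nu(w)}N$.  Unless we say otherwise, its
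coefficients are extended to an algebraically closed field $E$ of
characteristic zero.  We regard $\det\Delta$ as a character of
$K^\times$, and put
\[
H^0(\Delta)=\Delta^{W,N=0}.
\]
Thus $H^0(\Delta)=0$ means that $L(\Delta,s)$ has no pole at $s=0$.  If
$\ell\neq p$, Grothendieck's construction attaches to a representation
$T$ of $G_K$ over $A$ a Weil--Deligne representation $WD(T)$ on the same
module, compatibly with pairings and base change
\cite[Lemma~7.8.14]{BC}.  Over $L$ one has $h^0(G_K,V)=h^0(WD(V))$.

\subsection{De Rham modules}

In the rest of this section $K$ is finite over $\Qp$ and the
coefficients are $L$.  The \emph{weights} of a de Rham
$(\vphi,\Ga)$-module $D$ are the jumps of the filtration on
$\bbD_\dR(D)$, so that $\Qp(1)$ has weight $-1$.  Put
$w(D)=\sum_ii\dim_L\Gr^i\bbD_\dR(D)$.  We quote three facts; for the
first two see \cite{Ber} and \cite[\S2]{Nak}.

\begin{itemize}
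\item[(H1)] De Rham modules are potentially semistable, and Fontaine's
  recipe gives an exact tensor functor $D\mapsto WD(D)$, extending the
  one for Galois representations.  Let $K_0$ be the maximal unramified
  subfield of $K$.  Then $WD(D)^{I,N=0}=\bbD_\crys(D)\otimes_{K_0\otimes
  L}E$, with $f$ acting as $\vphi^{[K_0:\Qp]}$.
\item[(H2)] For $D$ de Rham,
  $H^0(D)=\bbD_\crys(D)^{\vphi=1}\cap\Fil^0\bbD_\dR(D)$.  For $n\gg0$
  and $K_n=K(\mu_{p^n})$, the $K_n[\![t]\!]$-module
  $\bbD_{\dif,n}^+(D)$ is $\Ga$-equivariantly a direct sum of modules
  $t^{-i}K_n[\![t]\!]$, with $i$ running through the weights.
\item[(H3)] For a de Rham representation $V$, the spaces $H^1_f(K,V)$
  and $H^1_f(K,V^*(1))$ are exact annihilators.  If
  $\bbD_\crys(V^*(1))^{\vphi=1}=0$, then $H^1_f(K,V)$ is the space of
  classes of de Rham extensions \cite[Proposition~3.8 and
  Corollary~3.8.4]{BK}.
\end{itemize}
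By (H1) and Galois descent for $K_0/\Qp$, followed by (H2),
\begin{equation}\label{E:h0}
h^0(WD(D))=\dim_L\bbD_\crys(D)^{\vphi=1}\geq h^0(D),
\end{equation}
with equality when the weights of $D$ are nonnegative.

\begin{lemma}\label{L:det}
If $D$ is de Rham, then $(\det WD(D))(-1)=(-1)^{w(D)}\delta_D(-1)$.
\end{lemma}

\begin{proof}
None of the three terms changes if we enlarge $L$, pass to the top
exterior power, or twist by a character trivial on $\calO_K^\times$.  So
we may assume that $D$ comes from a de Rham character of $G_K$, with
weight $n_\sigma$ at each embedding $\sigma\colon K\to L$.  Such a
character is locally algebraic: on $\calO_K^\times$ one has
$\delta_D=WD(D)\prod_\sigma\sigma^{-n_\sigma}$ (cf.\ \cite[\S3.2]{N3}).
Evaluate at $-1$.
\end{proof}

\subsection{Panchishkin sequences}

An exact sequence $0\to D^+\to D\to D^-\to0$ is \emph{Panchishkin} if
$D^\pm$ are de Rham, the weights of $D^+$ are negative, and those of
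$D^-$ are nonnegative.

In that case $D$ is de Rham.  Indeed, let $\gamma\in\Ga$ have infinite
order and fix $K_n$.  The weights of $\Hom(D^-,D^+)$ are negative, so by
(H2) the operator $\gamma-1$ is bijective on its $\bbD^+_{\dif,n}$.
Hence $\bbD^+_{\dif,n}(D)\to\bbD^+_{\dif,n}(D^-)$ has a unique linear
section commuting with $\gamma$.  By uniqueness it commutes with $\Ga$,
so $\bbD_\dR(D)=\bbD^+_{\dif,n}(D)[1/t]^\Ga$ has full dimension.

\begin{lemma}\label{L:H1f}
Let $V$ be a symplectic representation of $G_K$.  Suppose that
$D=\bbD_\rig(V)$ lies in a Panchishkin sequence with $D^+$ Lagrangian,
and that $H^0(WD(V))=0$.  Then $H^1(D^+)\to H^1(D)$ has kernel
isomorphic to $H^0(D^-)$ and image $H^1_f(K,V)$.
\end{lemma}

\begin{proof}
By \eqref{E:h0}, both $\bbD_\crys(V)^{\vphi=1}$ and $H^0(D)$ vanish.
This gives the kernel.  The image $\Lambda$ is the kernel of $H^1(D)\to
H^1(D^-)$, which by (C3) is the transpose of the given map.  So
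$\Lambda$ is Lagrangian.  Any extension of $\calR_L$ by $D^+$ is
Panchishkin, hence de Rham, and therefore its pushout along $D^+\to D$
is de Rham too.  Thus $\Lambda\subseteq H^1_f(K,V)$ by (H3).  As both
are Lagrangian, they are equal.
\end{proof}

\section{Parity in families}\label{S:parity}

We begin with a formula for local signs that is valid in every residue
characteristic.  For a representation $\rho$ of $W$, let $\vep(\rho)$ be
the local constant formed with an additive character $\psi$ and the
self-dual measure.  It commutes with extension of the coefficient field,
is multiplicative in exact sequences, and satisfies
\begin{align}
\vep(\rho)\,\vep(\rho^*(1))&=(\det\rho)(-1),\label{E:dual}\\
\vep(\rho\otimes\eta)&=\vep(\rho)^{\dim\eta}\det(f\mid\eta)^{c(\rho)}
\quad\text{for $\eta$ unramified},\label{E:twist}
\end{align}
where the integer $c(\rho)$ depends only on $\rho$ and $\psi$; see
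\cite[\S\S5--6]{Del} and \cite[\S3.4]{Ta}.  For $\Delta=(\rho,N)$ one
defines
\[
\vep(\Delta)=\vep(\rho)\det(-f\mid\Delta^I/\Delta^{I,N=0}).
\]
If $\Delta$ is symplectic, then $\vep(\rho)$ is independent of $\psi$,
and equals $\pm1$ by \eqref{E:dual}.

Let $M(\Delta)$ be the generalized $1$-eigenspace of $f$ on $\Delta^I$.
It is exact in $\Delta$, and it has a functorial $W$-stable complement
with no trivial subquotient.  For symplectic $\Delta$ put
\[
[x,y]=\langle Nx,y\rangle.
\]
This form is symmetric, because $N$ is skew-adjoint, and it is
$W$-invariant, with radical $\ker N$.  By invariance, $M(\Delta)$ is
orthogonal to its complement.

\begin{lemma}\label{L:sign}
Let $\Delta$ be symplectic with $H^0(\Delta)=0$.  Then $[\cdot,\cdot]$
is nondegenerate on $M(\Delta)$, and
$\vep(\Delta)=(-1)^{\dim M(\Delta)}\vep(\rho)$.
\end{lemma}

\begin{proof}
On $M(\Delta)\cap\ker N$ the operator $f$ is unipotent and has no
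nonzero fixed vector, so this space is zero.  This proves the first
claim.  It also shows that $1$ has multiplicity $\dim M(\Delta)$ as an
eigenvalue of $f$ on $\Delta^I/\Delta^{I,N=0}$.  There $f$ preserves a
nondegenerate form, so its eigenvalues other than $\pm1$ occur in pairs
$\alpha,\alpha^{-1}$.  Only the eigenvalue $1$ therefore contributes to
$\det(-f)$.
\end{proof}

\subsection{Local signs: $\ell=p$}

\begin{prop}\label{P:at p}
Under the hypotheses of Lemma~\ref{L:H1f},
\[
\vep(WD(V))=(-1)^{h^0(D^-)+w(D^+)}\,\delta_{D^+}(-1).
\]
\end{prop}

\begin{proof}
Write $\Delta=(\rho,N)=WD(D)$ and $\Delta^\pm=WD(D^\pm)$.  Since
$\Delta^-\cong(\Delta^+)^*(1)$, equation \eqref{E:dual} and
Lemma~\ref{L:det} give
\[
\vep(\rho)=(\det\Delta^+)(-1)=(-1)^{w(D^+)}\delta_{D^+}(-1).
\]
By Lemma~\ref{L:sign} and \eqref{E:h0}, it remains to show that $\dim
M(\Delta)\equiv h^0(\Delta^-)\pmod2$.

The subspace $M^+=M(\Delta^+)$ of $M(\Delta)$ is isotropic for
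$[\cdot,\cdot]$.  A vector $x\in M(\Delta)$ satisfies $[x,M^+]=0$ if and
only if $[x,\Delta^+]=0$, that is, if and only if $Nx\in\Delta^+$.  Hence
\[
Z:=(M^+)^\perp/M^+=M(\Delta^-)^{N=0}.
\]
This is a nondegenerate quadratic space with $\dim Z\equiv\dim
M(\Delta)\pmod2$, and $f$ acts on it as a unipotent isometry.  The
operator $f-f^{-1}$ on $Z$ is skew-adjoint, so its rank is even.  Its
kernel is $Z^{f=1}=H^0(\Delta^-)$, because $f+1$ is invertible.
\end{proof}

\subsection{Local signs: $\ell\neq p$}

\begin{prop}\label{P:away}
Let $R$ be a normal local domain containing $\QQ$, and $\Delta$ a
symplectic Weil--Deligne representation on a finite free $R$-module.  If
its special fiber $\ov\Delta$ satisfies $H^0(\ov\Delta)=0$, then
$\vep(\Delta\otimes\Frac R)=\vep(\ov\Delta)$.
\end{prop}

\begin{proof}
Replace $R$ by its strict henselization.  This is again a domain, and it
contains $\ov\QQ$.  Write $\Delta_E$ for the geometric generic fiber.  We
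compare the two factors of Lemma~\ref{L:sign} separately.

Applying Hensel's lemma to the characteristic polynomial of $f$ gives an
$f$-stable decomposition $\Delta^I=M\oplus M'$, where $M$ lifts
$M(\ov\Delta)$ and $f-1$ is invertible on $M'$.  Thus
$M(\Delta_E)\subseteq M_E$.  On $M$ the form $[\cdot,\cdot]$ is perfect
and $f+1$ is invertible, since both hold in the special fiber.  It
follows that $N$ is injective on $M_E$, so that $H^0(\Delta_E)=0$.  It
also follows that the eigenvalues of $f$ on $M_E$ other than $1$ occur in
pairs $\alpha\neq\alpha^{-1}$.  Therefore
\[
\dim M(\Delta_E)\equiv\rank M=\dim M(\ov\Delta)\pmod2.
\]

It remains to find an element of $R$ whose images are the signs
$\vep(\rho_E)$ and $\vep(\ov\rho)$.  Its existence is part of Deligne's
theory (see \cite{Ce}), and can be seen directly as follows.  Choose
$n\geq1$ such that $\rho(f)^n$ commutes with the finite group $\rho(I)$.
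The finite $R$-algebra $R[\rho(f)^n]$ is a product of strictly henselian
rings, so it contains an $n$th root $z$ of the unit $\rho(f)^n$.  Then
$\rho_0(w)=\rho(w)z^{-\nu(w)}$ is a representation with finite image
that commutes with $z$.  Its isotypic decomposition gives
$\rho=\bigoplus_\sigma\sigma\otimes_{\ov\QQ}\eta_\sigma$.  Here the
$\sigma$ are defined over $\ov\QQ$, and $\eta_\sigma$ is the free
$R$-module $\Hom_W(\sigma,\rho_0)$, with the unramified action
$f\mapsto z$.  By \eqref{E:twist}, the required element is
$\prod_\sigma\vep(\sigma)^{\rank\eta_\sigma}
\det(z\mid\eta_\sigma)^{c(\sigma)}$.
\end{proof}

\subsection{The global setting}\label{S:setting}

From now on $X$, $\scrT$, $j$ and $\scrD_v^\pm$ are as in
Theorem~\ref{T:A}.  We remove from $S$ the finite places $v\nmid p$ at
which $\scrT$ is unramified.  Let $X'_\alg$ be the set of points that
satisfy conditions (0) and (1) of that theorem, together with
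\begin{itemize}
\item[($2'$)] $H^0(WD(V|_{G_v}))=0$ for all $v\in S_f$.
\end{itemize}
Then $X_\alg\subseteq X'_\alg$.  Indeed, (1) forces ramification at the
places above $p$, so (2) applies to every $v\in S_f$.  A pure symplectic
representation has weight $-1$.  The eigenvalues of $f$ on $\ker N$ then
have weights at most $-1$, so none of them is $1$.

Since $X$ is irreducible, its normalization $\wt X$ is connected
\cite{Co}.  By a \emph{chart} we mean a nonempty connected affinoid open
$\Max(A)\subseteq\wt X$.  Then $A$ is a normal domain.  We write $T$ for
the pullback of $\scrT$ to $A$, and keep the names $\scrD_v$,
$\scrD_v^\pm$ for the other pullbacks.  An inclusion of charts induces an
extension of fraction fields, and any two charts are linked by a finite
chain of inclusions in either direction.  So an invariant that is
computed over $\Frac A$, and commutes with base change, does not depend
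on the chart.  Normalization preserves total rings of fractions, so this
is also the generic value of the invariant on $X$.

\begin{lemma}\label{L:chart}
If $P$ satisfies (0), then any point of $\wt X$ above $P$ lies in a chart
on which $T$ is free and has a symplectic structure making all the
$\scrD_v^+$ Lagrangian.
\end{lemma}

\begin{proof}
Let $J$ be the matrix of $j$ in a basis near $P$.  Since $uJ$ is
invertible over $\calO_{X,P}^\wedge$, there is an entry $a$ of $J$ such
that $ua$ is a unit.  Then $a^{-1}J$ is an invertible matrix over
$\calO_{X,P}^\wedge$, hence over $\calO_{X,P}$ by faithful flatness.  On
a small chart we thus have $j=aj'$ with $j'$ invertible and $a\neq0$.
As $A$ and $\calR_A$ have no $a$-torsion, $j'$ is equivariant and
skew-symmetric, and $\scrD_v^+$ is isotropic for it.  An isotropic direct
summand of half the rank is Lagrangian.
\end{proof}

For the rest of the paper, fix $P\in X'_\alg$, a point of $\wt X$ above
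it, and a chart as in the lemma.  Let $R$ be the localization of $A$ at
that point, with maximal ideal $\gothm$ and residue field $L$.  Extending
scalars from $\kappa(P)$ to $L$ changes no dimension or sign, so we let
$V$, $D_v$ and $D_v^\pm$ denote the fibers over $L$.

\subsection{Selmer ranks}\label{S:selmer}

Consider the two natural chain maps
\begin{align*}
r&\colon U=C^\bullet(G_{F,S},T)\longrightarrow
 B=\bigoplus_{v\in S_f}C^\bullet(G_v,T),\\
r'&\colon U'=\bigoplus_{v\in S_p}C^\bullet(\scrD_v^+)\longrightarrow
 B'=\bigoplus_{v\in S_p}C^\bullet(\scrD_v).
\end{align*}
By (C2), $B'$ is a summand of $B$ in the derived category.  The
\emph{Selmer complex} and its generic rank are
\[
\wt C_f=\Fib\big(U\oplus U'\xrightarrow{\,r-r'\,}B\big),\qquad
\tilde h^1_f(F,\scrT)=\dim_{\Frac A}H^1(\wt C_f)\otimes_A\Frac A.
\]
These make sense on any chart, and by (C1) the rank is the same on all of
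them.

We now tensor $U,B,U',B'$ with $R$, keeping their names.  A bar denotes
the corresponding object over $L$.  By ($2'$), \eqref{E:h0} and (C3), the
groups $H^0(G_v,V)$ and $H^2(G_v,V)$ vanish for all $v\in S_f$, and
$H^1(G_v,V)$ vanishes too if $v\nmid p$.  Recall that a perfect complex
over $R$ has a \emph{minimal model}: it receives a quasi-isomorphism from
a bounded complex of finite free modules whose differential is zero
modulo $\gothm$.  So (C1) and (C2) give
\[
B\cong H[-1]\cong B',\qquad H:=H^1(B)=H^1(B'),
\]
where $H$ is free and $\ov H=H/\gothm H=\bigoplus_{v\in S_p}H^1(G_v,V)$.

We need the reciprocity law on the level of cochains.

\begin{lemma}\label{L:trace}
There are $A$-linear maps
\[
\tau\colon\bigoplus_{v\in S_f}C^2(G_v,A(1))\to A,\qquad
\mu\colon C^3(G_{F,S},A(1))\to A,
\]
functorial in the affinoid algebra $A$, such that $\tau\circ d=0$ and
$\tau\circ\res=\mu\circ d$, and such that over $L$ the map $\tau$ induces
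the sum of the local invariants.
\end{lemma}

\begin{proof}
Since $C^i(G,A(1))=C^i(G,\Qp(1))\mathbin{\widehat\otimes}A$, it suffices
to construct continuous maps when $A=\Qp$.  The cochains then form Banach
spaces, and the coboundaries are closed because the cohomology is
finite-dimensional.  So the sum of the invariants is continuous on
cocycles, and it extends to a map $\tau$ by the Hahn--Banach theorem.  By
reciprocity $\tau\circ\res$ kills cocycles.  By the open mapping theorem
it therefore defines a continuous functional on
$dC^2(G_{F,S},\Qp(1))$, which extends in the same way to a map $\mu$.
\end{proof}

Put $(z,z')=\tau(z\cup z')$ for $z,z'\in H$.  This form is symmetric, and
by (C3) it is perfect.

We shall treat $r$ and $r'$ by one argument.  In the case of $r'$, let
$\mu$ be zero, and let $\tau$ denote the composite
\[
\bigoplus_{v\in S_p}C^2(\calR_A(1))\to\bigoplus_{v\in S_p}H^2(\calR_A(1))
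\cong\bigoplus_{v\in S_p}H^2(G_v,A(1))\xrightarrow{\ \tau\ }A.
\]
By (C2) it defines the same form on $H$.

\begin{lemma}\label{L:identities}
The following statements hold for $r\colon U\to B$, and likewise for
$r'\colon U'\to B'$.
\begin{itemize}
\item[(1)] For $x\in U^1$ one has $\tau(rx\cup rx)=\mu(dx\cup x-x\cup dx)$.
\item[(2)] The formula $\{(a,b),x\}=\mu(a\cup x)-\tau(b\cup rx)$ defines
  a perfect pairing $H^2(\Fib\ov r)\times H^1(\ov U)\to L$.
\item[(3)] For cocycles $(a,b)$ and $x$ as in (2), one also has
  $\{(a,b),x\}=-\mu(x\cup a)-\tau(rx\cup b)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $r'$, both sides of (1) vanish because the $\scrD_v^+$ are isotropic.
Reducing $b$ modulo the $D_v^+$ identifies $H^2(\Fib\ov{r'})$ with
$\bigoplus_vH^1(D_v^-)$.  So (2) is local duality between $H^1(D_v^-)$
and $H^1(D_v^+)$.  Statement (3) holds because the cup product of classes
of degree one and the pairing $\langle\cdot,\cdot\rangle$ are both
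skew-symmetric.

For $r$, statement (1) is Lemma~\ref{L:trace} applied to $x\cup x$.  The
same lemma shows that $(c,e)\mapsto\tau(e)-\mu(c)$ kills coboundaries and
induces the isomorphism $H^3_c(L(1))\cong L$ of (C4).  The cup product of
$(a,b)$ with $x$ is $(a\cup x,b\cup rx)$, so (2) is Poitou--Tate duality.

For (3) we use Steenrod's $\cup_1$-product with $x$.  For a global or
local $i$-cochain $\alpha$, put
\[
(\theta\alpha)(g_1,\dots,g_i)
=\langle\alpha(g_1,\dots,g_i),\,x(g_1\cdots g_i)\rangle.
\]
The expansions of $d\theta\alpha$ and $\theta d\alpha$ differ only in
their first and last terms.  The cocycle relation for $x$ and the
skew-symmetry of $\langle\cdot,\cdot\rangle$ turn the difference into
\[
d\theta\alpha-\theta d\alpha=x\cup\alpha+(-1)^i\alpha\cup x.
\]
Apply this to $a$ and to $b$, using $da=0$ and $db=ra$.  The result is
\[
\mu(x\cup a+a\cup x)=\mu(d\theta a)=\tau(\theta db)
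=\tau(b\cup rx-rx\cup b),
\]
which is (3).
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{L:key}
Each of $r$ and $r'$ is represented in the derived category by a map
$\lambda\colon[Q^1\xrightarrow{d}Q^2]\to H[-1]$, where the $Q^i$ are
finite free $R$-modules, $d\equiv0\pmod\gothm$, and there is a bilinear
form $h\colon Q^2\times Q^1\to R$ such that:
\begin{itemize}
\item[(1)] $h(dx,x)=(\lambda x,\lambda x)$ for all $x\in Q^1$;
\item[(2)] $\img\ov\lambda$ is Lagrangian in $\ov H$, and $\ov h$ is
  perfect on $\ov Q^2\times\ker\ov\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the notation of the first case for both.  Since $H^0(G_v,V)=0$ for
$v\in S_p$, the cohomology of $\ov U$ lies in degrees $1$ and $2$.  So a
minimal model $Q\to U$ has two terms, with $\ov Q^i=H^i(\ov U)$.  We
denote elements of $Q$ and their images in $U$ by the same letters.  As
$H^2(B)=0$ and $Q^2$ is free, there is a linear map $s\colon Q^2\to B^1$
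with $d(sa)=ra$.  For $x\in Q^1$ the cochain $rx-s(dx)$ is then a
cocycle; let $\lambda x\in H$ be its class.  The homotopy $s$ shows that
$\lambda$ represents $r$.  Define
\begin{equation}\label{E:h}
h(a,x)=\mu(a\cup x-x\cup a)-\tau(sa\cup rx+rx\cup sa)+\tau(sa\cup s(dx)).
\end{equation}
To obtain (1), expand
$(\lambda x,\lambda x)=\tau\big((rx-s(dx))\cup(rx-s(dx))\big)$ and apply
Lemma~\ref{L:identities}(1).

Now reduce modulo $\gothm$.  The last term of \eqref{E:h} disappears, and
Lemma~\ref{L:identities}(3) gives
\[
\ov h(a,x)=2\,\{(a,sa),x\}.
\]
In the exact sequence
\[
\ov Q^1\xrightarrow{\ \ov\lambda\ }\ov H\longrightarrow H^2(\Fib\ov r)
\longrightarrow\ov Q^2\longrightarrow0,
\]
the class of $(a,sa)$ lifts $a$, and $z\in\ov H$ maps to the class of
$(0,z)$, which satisfies $\{(0,z),x\}=-(z,\ov\lambda x)$.  Since
$\{\cdot,\cdot\}$ is perfect, $z$ lies in $\img\ov\lambda$ exactly when
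it is orthogonal to $\img\ov\lambda$.  Moreover, the annihilator in $\ov
Q^1$ of the image of $\ov H$ is $\ker\ov\lambda$.  This space is
therefore dual to the quotient $\ov Q^2$, which proves (2).
\end{proof}

\begin{prop}\label{P:selmer}
The complex $\wt C_f\otimes_AR$ is quasi-isomorphic to a complex
$[R^m\to R^m]$ in degrees $1,2$ given by an alternating matrix, where
$m=h^1_f(F,V)+\sum_{v\in S_p}h^0(D_v^-)$.  Consequently
\[
\tilde h^1_f(F,\scrT)\equiv h^1_f(F,V)+\sum_{v\in S_p}h^0(D_v^-)\pmod2.
\]
\end{prop}

\begin{proof}
Let $(Q,\lambda,h)$ and $(Q',\lambda',h')$ be given by Lemma~\ref{L:key}
for $r$ and $r'$.  Then $\wt C_f\otimes_AR$ is represented by
\[
\partial\colon Q^1\oplus Q'^1\to Q^2\oplus Q'^2\oplus H,\qquad
\partial(x,x')=(dx,\,dx',\,\lambda x-\lambda'x').
\]
Pair the target with the source by
\[
\beta\big((a,a',z),(x,x')\big)=h(a,x)-h'(a',x')-(z,\lambda x+\lambda'x').
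\]
For $y=(x,x')$, Lemma~\ref{L:key}(1) gives
\[
\beta(\partial y,y)=(\lambda x,\lambda x)-(\lambda'x',\lambda'x')
-(\lambda x-\lambda'x',\lambda x+\lambda'x')=0.
\]
Thus $\beta(\partial y_1,y_2)=-\beta(\partial y_2,y_1)$, and $\beta$
induces a pairing $\coker\ov\partial\times\ker\ov\partial\to L$.

This pairing is perfect.  Indeed, put $\Lambda=\img\ov\lambda$ and
$\Lambda'=\img\ov{\lambda'}$, and consider the exact sequences
\begin{gather*}
0\to\ov H/(\Lambda+\Lambda')\to\coker\ov\partial
 \to\ov Q^2\oplus\ov{Q'}^2\to0,\\
0\to\ker\ov\lambda\oplus\ker\ov{\lambda'}\to\ker\ov\partial
 \to\Lambda\cap\Lambda'\to0.
\end{gather*}
The two subspaces on the left are orthogonal to each other.  The first
is paired with $\Lambda\cap\Lambda'$ by $-2(\cdot,\cdot)$, which is
perfect because $\Lambda$ and $\Lambda'$ are Lagrangian.  The second is
paired with $\ov Q^2\oplus\ov{Q'}^2$ by $\ov h\oplus(-\ov{h'})$, which is
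perfect by Lemma~\ref{L:key}(2).

Since $R$ is local, $\partial$ is the direct sum of an isomorphism and a
map $\partial_0\colon C^1\to C^2$ of free modules that is zero modulo
$\gothm$.  Then $\ov C^1=\ker\ov\partial$ and $\ov
C^2\cong\coker\ov\partial$, so $\beta$ is perfect on $C^2\times C^1$.  In
dual bases the matrix of $\partial_0$ is alternating, of size
$m=\dim\ker\ov\partial$.  Its rank over $\Frac A$ is even, and therefore
$\tilde h^1_f(F,\scrT)\equiv m\pmod2$.

Finally, $\ker\ov\partial$ consists of the pairs in
$H^1(G_{F,S},V)\oplus\bigoplus_{v\in S_p}H^1(D_v^+)$ with equal images in
$\ov H$.  Project it to the first factor.  By Lemma~\ref{L:H1f} and the
vanishing of $H^1(G_v,V)$ for $v\in S_f\smallsetminus S_p$, the image is
$H^1_f(F,V)$ and the kernel is $\bigoplus_{v\in S_p}H^0(D_v^-)$.  This
gives the value of $m$.
\end{proof}

\begin{remark}
In the notation of \cite[\S3.5]{PX}, our $\wt C_f$ corresponds to taking
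$S$ minimal and $\Sigma=S_f$.  The other choices permitted there give the
same generic rank.  At $v\in S_f\smallsetminus S_p$ we have $T^{G_v}=0$,
so the unramified local condition $[T^{I_v}\xrightarrow{f-1}T^{I_v}]$ is
generically acyclic.  Adding to $S$ a place where $T$ is unramified, with
the unramified condition, does not change $H^1$, by
inflation--restriction.
\end{remark}

\subsection{Global signs}\label{S:signs}

Let $r_2$ be the number of complex places of $F$.  As in \cite{N3,PX},
the global sign is defined by
\[
\vep(V)=(-1)^{r_2g+d^-(V)}\prod_{v\in S_f}\vep(WD(V|_{G_v})),\qquad
d^-(V)=\sum_{v\in S_p}\sum_{i<0}i\dim_L\Gr^i\bbD_\dR(D_v).
\]
The first factor is the archimedean contribution, and the places outside
$S$ contribute $1$.  The generic modified sign is
\[
\tilde\vep(\scrT)=(-1)^{r_2g}\prod_{v\in S_p}\delta_{\scrD_v^+}(-1)
\prod_{v\in S_f\smallsetminus S_p}\vep\big(WD(T|_{G_v})\otimes_A\Frac A\big).
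\]
It lies in $\{\pm1\}$, and by \S\ref{S:setting} it does not depend on the
chart.

\begin{prop}\label{P:signs}
One has $\vep(V)=(-1)^{\sum_{v\in S_p}h^0(D_v^-)}\,\tilde\vep(\scrT)$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{P:away} over $R$ at the places of $S_f$ not above
$p$, and Proposition~\ref{P:at p} at those above $p$.  The Panchishkin
condition gives $d^-(V)=\sum_vw(D_v^+)$, so the terms involving weights
cancel.  The element $\delta_{\scrD_v^+}(-1)$ of the domain $A$ has
square $1$, so it is $\pm1$ and equals its specialization
$\delta_{D_v^+}(-1)$.
\end{proof}

\subsection{The main theorem}

Since $X_\alg\subseteq X'_\alg$, the following result contains
Theorem~\ref{T:A}.

\begin{theorem}\label{T:main}
For every $P\in X'_\alg$, with fiber $V$, one has
\[
\vep(V)\,(-1)^{h^1_f(F,V)}=\tilde\vep(\scrT)\,(-1)^{\tilde h^1_f(F,\scrT)}.
\]
In particular the left hand side does not depend on $P$.
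\end{theorem}

\begin{proof}
Put $e=\sum_{v\in S_p}h^0(D_v^-)$.  Proposition~\ref{P:signs} gives
$\vep(V)=(-1)^e\tilde\vep(\scrT)$, and Proposition~\ref{P:selmer} gives
$(-1)^{h^1_f(F,V)}=(-1)^e(-1)^{\tilde h^1_f(F,\scrT)}$.  Multiply the two
equalities.
\end{proof}

\end{document}
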